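# Minimax rates for sparse Poisson inverse problems at low and intermediate intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Raskutti and Willett bounded the minimax risk of Poisson compressed sensing under physical constraints. Their bounds match only at high intensity and otherwise can differ by polynomial factors. For the Haar basis we determine the risk up to constants for every dimension, sparsity and intensity. For the cosine and Hadamard bases we determine it up to constants outside two narrow transition windows, and up to a logarithm inside them. In all three bases there is an intermediate regime in which the risk decays as the inverse square root of the intensity. The main new tool is an entropy bound for Fourier-sparse functions of small $L^1$ norm, which saves a logarithm over Maurey's method.

## 1. The problem and the results

Let $D$ be an orthonormal basis of $\mathbb R^p$ whose first vector is constant, and let $1\le s\le p-1$. Let $\mathcal F$ be the set of probability vectors in $\mathbb R^p$ that have at most $s$ nonzero coefficients on the nonconstant basis vectors. We observe independent counts $y_i\sim\mathrm{Poisson}(T(Af)_i)$, $i\le n$, and study
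$$R=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_2^2 .$$
We assume that, for all $i,j$ and all $f,f'\in\mathcal F$,
$$\frac1{2n}\le A_{ij}\le\frac1n,\qquad \kappa^{-1}\|f-f'\|_2^2\le n\|A(f-f')\|_2^2\le\kappa\|f-f'\|_2^2. \tag{1}$$
This follows from Assumptions 2.1–2.3 of [1], with $\kappa$ depending only on the constants there.

Implied constants depend only on $\kappa$ unless stated otherwise. We write
$$\operatorname{Log}x=\log(e+x),\qquad L=\log(ep/s).$$

### Previous results

For $p\ge10$ and $s<p/3-1$, Jiang, Raskutti and Willett [1] proved
$$\max_{k\le s}\min\Big\{\frac{k}{p^2\lambda_k^2},\frac{k\log(p/k)}T\Big\}\lesssim R\lesssim\min\Big\{1,\ s\max_{i,j}D_{ij}^2,\ \frac{s\log (p(T+1))}T\Big\}.$$
Here $\lambda_k\asymp1$ for the Haar basis, and $\lambda_k\asymp k/\sqrt p$ for the cosine and Hadamard bases. In these two cases the lower bound never exceeds order $s/p^2$ and $1/p$ respectively. It reaches $sL/T$ only when $T\gtrsim p^2L$ and $T\gtrsim s^2pL$ respectively.

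Li and Raskutti [2] treated $\ell_q$-balls, with a lower bound of the same form. They and Hunt et al. [3] also analysed Lasso estimators. To my knowledge, the gap below high intensity has remained open.

Abstract descriptions of minimax rates by local entropy go back to Le Cam and Birgé [4]; see [5] for star-shaped classes. They leave the entropy to be computed, and that is the work done here. The rate $\sqrt{\operatorname{Log}(p^2/T)/T}$ below is the classical one for an $\ell_1$-ball in Gaussian noise [6].

### New results

**Theorem 1 (Haar basis).** Let $p=2^d$, $1\le s\le p-1$ and $T>0$. Put
$$E=\min\{1,2^s/p\},\qquad v=\min\{p,ET/s\},\qquad k=\min\{s,\ (s-d)_++\operatorname{Log}v\}.$$
Then
$$R\asymp\min\Big\{E,\ \sqrt{\frac{\operatorname{Log}(p^2/T)}T},\ \frac{s+k\operatorname{Log}(v/k)}T\Big\}.$$

For $s\ge2d$ we have $E=1$, and the last term is of order $\frac sT\operatorname{Log}\big(\min\{T,p^2\}/s^2\big)$.

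**Theorem 2 (cosine and Hadamard bases).** Let $p=2^d$, $1\le s\le p-1$ and $T>0$. Fix $c_0>0$. Then
$$R\asymp\begin{cases} s/p, & T\le (p/s)\log(es),\\[2pt] \sqrt{\dfrac{s\log p}{pT}}, & (p/s)\log^{11}p\le T\le sp^{1-c_0},\\[6pt] sL/T, & T\ge spL^2.\end{cases}$$
The lower constant in the middle case depends also on $c_0$. More generally, for every $T$, with $x=sp/T$,
$$R\gtrsim\frac1p\min\big\{s,\ \sqrt{x\operatorname{Log}x},\ xL\big\}, \tag{2}$$
$$R\lesssim\min\Big\{\frac sp,\ \frac{\sqrt{x\log p}}p+\frac{\log^6p}T,\ \frac{\sqrt x\,\log p}p,\ \frac{sL}T\Big\}. \tag{3}$$

The three cases follow by substitution in (2) and (3). In the two remaining windows I do not determine the exact order, but (2) and (3) always differ by a factor $O(\log p)$. As in [1], the estimator is not claimed to be computationally efficient.

For $s\asymp p^\alpha$ and $T\asymp p^\beta$, with $0<\alpha<1$ and $\beta>0$ fixed, the rates are as follows.

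| Basis | Range | Order of $R$ |
|---|---|---|
| Haar | $\beta<2\alpha$ | $\sqrt{\log p/T}$ |
| Haar | $\beta=2\alpha$ | $s/T$ |
| Haar | $\beta>2\alpha$ | $s\log p/T$ |
| cosine, Hadamard | $\beta\le1-\alpha$ | $s/p$ |
| cosine, Hadamard | $1-\alpha<\beta<1+\alpha$ | $\sqrt{s\log p/(pT)}$ |
| cosine, Hadamard | $\beta>1+\alpha$ | $s\log p/T$ |

For example, take the cosine basis with $s=\sqrt p$ and $T=p$. The bounds of [1] give $p^{-1}\lesssim R\lesssim p^{-1/2}$. The true order is $p^{-3/4}\sqrt{\log p}$.

The sharp logarithm in Theorem 2 comes from the next result. Norms and inner products on $G$ use the uniform probability measure.

**Theorem 3.** Let $G$ be $\mathbb F_2^d$ or $\mathbb Z/2^d\mathbb Z$, and let $N=|G|\ge2$, $1\le s\le N$ and $K\ge1$. There is a subset $\mathcal W$ of the unit ball of $L^2(G)$ with
$$\log|\mathcal W|\lesssim K\log N+\log^6N$$
and the following property. If $u:G\to\mathbb C$ has at most $s$ nonzero Fourier coefficients, $\|u\|_2=1$ and $\|u\|_1^2\le K/s$, then $\operatorname{Re}\langle u,w\rangle\ge1/20$ for some $w\in\mathcal W$.

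Maurey's sampling method (see [7]) gives $K\log^2N$ here.

## 2. From risk to geometry

We use two standard counting facts.

- **Codes.** For integers $m\ge1$ and $B\ge2$, the Gilbert–Varshamov bound gives a subset of $\{1,\dots,B\}^m$ with Hamming distances at least $m/4$ and log-cardinality $\gtrsim m\log B$. We call it an $(m,B)$-code.
- **Integer vectors.** The number of vectors in $\mathbb Z^q$ of $\ell_1$ norm at most $m$ is at most $(2q+1)^m$. It is also at most $\exp(O(m\operatorname{Log}(q/m)))$.

Let $H(\rho)$ be the largest log-cardinality of a subset of $\mathcal F$ whose pairwise distances all lie in $[\rho,4\rho]$. Let $f^\circ$ be the uniform probability vector. The next lemma is the classical argument of [4] in our model.

**Lemma 4.**

(a) If $P\subset\mathcal F$ has at least two points and all pairwise distances $\asymp\rho$, then $R\gtrsim\min\{\rho^2,\log|P|/T\}$.

(b) If $T\varepsilon^2\ge1$ and $H(\rho)\le T\varepsilon^2$ for all $\rho\ge\varepsilon$, then $R\lesssim\varepsilon^2$.

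*Proof.* Let $P_f$ be the probability mass function of the data. By (1),
$$\log\mathbb E_{g}(P_f/P_g)^2=T\sum_i\frac{(Af-Ag)_i^2}{(Ag)_i}\lesssim T\|f-g\|_2^2,$$
$$-\log\mathbb E_g(P_f/P_g)^{1/2}=\frac T2\sum_i\Big(\sqrt{(Af)_i}-\sqrt{(Ag)_i}\Big)^2\gtrsim T\|f-g\|_2^2.$$
The first quantity also bounds the Kullback–Leibler divergence.

(a) Contract $P$ towards $f^\circ$ by the factor $\lambda$, where $\lambda^2=\min\{1,c\log|P|/(T\rho^2)\}$. The contracted set lies in $\mathcal F$. For small $c$, its pairwise divergences are at most $\frac1{10}\log|P|$. Fano's inequality, or Pinsker's if $|P|=2$, gives $R\gtrsim\lambda^2\rho^2$.

(b) Let $\hat f$ maximise the likelihood over a maximal $3\varepsilon$-separated set $\mathcal N\subset\mathcal F$. A subset of $\mathcal F$ of diameter at most $4\rho$ is covered by $e^{H(\rho)}$ subsets of diameter at most $2\rho$. Iterating, a ball of radius $2^j\varepsilon$ contains at most $e^{jT\varepsilon^2}$ points of $\mathcal N$.

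Choose $f_0\in\mathcal N$ within $3\varepsilon$ of the true $f$. For $g\in\mathcal N$, Markov's inequality and Cauchy–Schwarz give
$$\mathbb P_f(\hat f=g)\le\mathbb E_{f_0}\Big[\frac{P_f}{P_{f_0}}\Big(\frac{P_g}{P_{f_0}}\Big)^{1/4}\Big]\le\exp\big(CT\varepsilon^2-cT\|g-f_0\|_2^2\big).$$
So the event $2^{j-1}\varepsilon<\|\hat f-f_0\|_2\le2^j\varepsilon$ has probability at most $\exp(T\varepsilon^2(j+C-c4^{j-1}))$. Multiply by $4^j\varepsilon^2$ and sum over $j$ above a large constant. ∎

Define $m_*(q,T)=\sqrt{T/\operatorname{Log}(q^2/T)}$. With $y=q^2/T$ we have $q/m_*=\sqrt{y\operatorname{Log}y}$, and hence
$$m_*\operatorname{Log}(q/m_*)\asymp T/m_*. \tag{4}$$
The function $m\operatorname{Log}(q/m)$ increases with $m$, and at most doubles when $m$ doubles. Given $m_0\ge1$, take the point of $[1,m_0]$ nearest to $m_*$ and round it down to a power of two, $m$. Then
$$\min\Big\{\frac1m,\frac{m\operatorname{Log}(q/m)}T\Big\}\gtrsim\min\Big\{1,\frac1{m_*(q,T)},\frac{m_0\operatorname{Log}(q/m_0)}T\Big\}. \tag{5}$$

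**Lemma 5.** For every basis, $R\lesssim\min\{1/m_*(p,T),\ sL/T\}$.

*Proof.* The set $\mathcal F$ lies in a union of $\binom{p-1}s$ affine spaces of dimension $s$. Comparing volumes gives $H(\rho)\le s\log(9ep/s)$. Lemma 4(b) gives the second bound.

For the first bound we may assume $m_*\ge1$. Put $m=\lceil m_*\rceil$. The empirical distribution of $m$ samples from $f$ has expected squared distance at most $1/m$ from $f$. So for $\rho\ge3/\sqrt m$, points that are $\rho$-separated can be assigned distinct empirical distributions. By (4), $H(\rho)\lesssim m\operatorname{Log}(p/m)\asymp T/m_*$. Apply Lemma 4(b) with $\varepsilon^2=C/m_*$. ∎

## 3. Proof of Theorem 1

For a dyadic interval $I$, let $\mu(I)=\sum_{i\in I}f_i$. If $I$ has halves $I_-$ and $I_+$, its Haar coefficient is $\theta_I=(\mu(I_-)-\mu(I_+))/\sqrt{|I|}$. Call $I$ *active* if $\theta_I\ne0$, and let $a(I)$ be its number of active strict ancestors.

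Passing from an interval to a child preserves the density $\mu(I)/|I|$ if the interval is inactive, and at most doubles it otherwise. Therefore
$$\frac{\mu(I)}{|I|}\le\min\{1,2^{a(I)}/p\}\le E,\qquad\theta_I^2\le\frac{\mu(I)^2}{|I|}. \tag{6}$$
Put
$$t=(s-d)_+,\qquad k(u)=\min\{s,t+\operatorname{Log}u\},\qquad h(u)=s+k(u)\operatorname{Log}\frac u{k(u)}.$$
The function $h$ is increasing, and $h(s)\asymp s$. Since $t+d\ge s$, we also have $h(p)\asymp sL$.

### Upper bound

We claim that
$$H(\rho)\lesssim h(E/\rho^2). \tag{7}$$
Let $u=\max\{s,E/\rho^2\}$. It suffices to prove $H(\rho)\lesssim h(u)$.

Given $f\in\mathcal F$, keep the intervals with $\theta_I^2\ge E/(16su)$. Deleting the other nonconstant coefficients changes $f$ by at most $\rho/4$. Let $\mathcal T$ be the tree formed by the kept intervals and their ancestors. We bound its size, assuming it is nonempty.

For a leaf $I$ of $\mathcal T$, (6) gives $2^{a(I)}/p\ge E/(16u^2)$. Thus $a(I)\ge\min\{s,d\}-\log_2(16u^2)$. All leaves are active, and none is a strict ancestor of $I$. So the number of leaves is at most $s-a(I)\lesssim k(u)$.

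By (6), every node of $\mathcal T$ has mass at least $1/U$, where $U=4u$ if $E=1$ and $U=16u^2$ if $E<1$. A strict descendant of an inactive node has at most half its mass. Hence the inactive nodes of $\mathcal T$ with mass in $(2^{-j-1},2^{-j}]$ are pairwise disjoint. Their number is at most $2^{j+1}$, and also at most the number of leaves. It follows that
$$|\mathcal T|\le s+\sum_{0\le j\le\log_2U}\min\{2^{j+1},Ck(u)\}\lesssim s+k(u)\operatorname{Log}\frac U{k(u)}\lesssim h(u).$$
When $E<1$, the last step uses $k(u)\le\operatorname{Log}u$.

There are at most $8^m$ rooted binary trees with $m$ nodes and a marked subset of nodes. So there are $e^{O(h(u))}$ possible kept sets. In a set counted by $H(\rho)$, the points with a given kept set have truncations that are $\rho/2$-separated, have diameter at most $5\rho$, and lie in dimension at most $s$. There are $e^{O(s)}$ such points. This proves (7).

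If $v=ET/s$, Lemma 4(b) with $\varepsilon^2=Ch(v)/T$ gives $R\lesssim h(v)/T$, because $E/\varepsilon^2\le v$. If $v=p$, Lemma 5 gives the same bound. The zero estimator has risk $\|f\|_2^2\le\|f\|_\infty\le E$. The middle term of Theorem 1 comes from Lemma 5.

### Lower bound

We first show that
$$R\gtrsim\min\{E,\ 1/m_*(p,T),\ s/T\}. \tag{8}$$
If $s\le d$, the uniform distributions on the $2^s$ intervals of depth $s$ lie in $\mathcal F$. Their squared distances equal $2E$, so Lemma 4(a) gives (8).

If $s>d$, let $m_0\le p/2$ be the largest power of two with $m_0\log_2(p/m_0)\le s$. Then $m_0\log_2(p/m_0)\ge s/2$. For a power of two $m\le m_0$, split the domain into $m$ dyadic blocks. Put mass $1/m$ at one point of each block, choosing the points by an $(m,p/m)$-code. Each signal has $m\log_2(p/m)\le s$ active intervals, and the squared distances are $\asymp1/m$. Lemma 4(a) and (5) give (8).

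Let $y=v/k$. If $y<256$, then $h(v)\asymp s$ and (8) finishes the proof. Otherwise it remains to show $R\gtrsim k\operatorname{Log}(y)/T$. Let $w,B,m$ be the largest powers of two with
$$w\le\min\{p,k\sqrt y/E\},\qquad B\le y^{1/4},\qquad m\le\max\{1,k/2\}.$$
Since $p\ge ky$, we have $w\ge k\sqrt y/2\ge2mB$.

We also have $s-\log_2(p/w)\ge m$. This is clear if $w=p$. If $w<p$, then $w\ge k\sqrt y/(2E)\ge\sqrt v/(2E)$. As $v\ge256$, the integer $s-\log_2(p/w)$ is then at least
$$t+\log_2(\sqrt v/2)\ge t+\tfrac12\operatorname{Log}v\ge k/2 .$$

Start from the uniform distribution on a dyadic interval of length $w$, which has $\log_2(p/w)$ active intervals. Split that interval into $m$ blocks of $B$ dyadic cells each. Use an $(m,B)$-code to choose one cell in each block, and move the mass of the right half of each chosen cell onto its left half. This adds $m$ active intervals, so the resulting signals lie in $\mathcal F$. Their squared distances are of order
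$$\frac1{wB}\ge\frac{Ey^{1/4}}v\ge\frac{sy^{1/4}}T\gtrsim\frac{k\operatorname{Log}y}T.$$
Their log-cardinality is $\gtrsim k\operatorname{Log}y$. Lemma 4(a) completes the proof of Theorem 1. ∎

## 4. Proof of the lower bound (2)

The nonconstant cosine vectors are $\sqrt{2/p}\,(\cos l\vartheta_j)_{0\le j<p}$ for $1\le l<p$, where $\vartheta_j=\pi(j+\frac12)/p$. The Hadamard vectors are the normalised characters of $\mathbb F_2^d$.

### A simplex inside $\mathcal F$

We construct $q\ge2$ vectors $b_0,\dots,b_{q-1}$, with $q\asymp s$, whose convex hull lies in $\mathcal F$ and which satisfy
$$\Big\|\sum_ic_ib_i\Big\|_2^2\asymp\frac qp\|c\|_2^2\qquad(c\in\mathbb R^q). \tag{9}$$

For the Hadamard basis, let $q$ be the largest power of two at most $s+1$. Take the uniform distributions on the cosets of a subgroup of index $q$.

For the cosine basis, let $q=\lfloor(s+1)/2\rfloor+1$ and $\phi_i=\pi(i+\frac12)/q$, and set
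$$b_i(j)=\frac1p\Big[1+2\sum_{l=1}^s\Big(1-\frac l{s+1}\Big)\cos l\phi_i\,\cos l\vartheta_j\Big].$$
The bracket is the average of the Fejér kernel at $\vartheta_j+\phi_i$ and $\vartheta_j-\phi_i$, so $b_i$ is a probability vector. With $\tilde c_l=\sum_ic_i\cos l\phi_i$,
$$p\Big\|\sum_ic_ib_i\Big\|_2^2=\tilde c_0^2+2\sum_{l=1}^s\Big(1-\frac l{s+1}\Big)^2\tilde c_l^2 .$$
We have $\tilde c_0^2+2\sum_{l=1}^{q-1}\tilde c_l^2=q\|c\|_2^2$ and $\tilde c_{2q-l}=-\tilde c_l$. Also $q-1\le s\le2q-1$, and $1-l/(s+1)\ge1/2$ for $l<q$. This gives (9).

For $m\le q/2$, average $m$ of the $b_i$, chosen from disjoint blocks by an $(m,\lfloor q/m\rfloor)$-code. With $T'=Tq/p$, Lemma 4(a) gives
$$R\gtrsim\frac qp\min\Big\{\frac1m,\frac{m\operatorname{Log}(q/m)}{T'}\Big\}.$$
Apply (5) with $m_0=q/2$ and intensity $T'$. Since $q^2/T'\asymp x$, we obtain
$$pR\gtrsim\min\{s,\sqrt{x\operatorname{Log}x},x\}. \tag{10}$$
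This proves (2) for $x\ge1$.

### Flat perturbations

Let $x<1$ and $\ell=\min\{L,x^{-1/2}\}$. We must show $pR\gtrsim x\ell$. By (10), we may assume $\ell\ge5$.

We use Spencer's theorem [8]. Given $r\ge s$ linear forms in $s$ variables with coefficients in $[-1,1]$, some vector of signs makes all of them $O(\sqrt{s\log(2r/s)})$ in absolute value.

Let $q$ be the largest power of two at most $se^{\ell-1}$, so that $27s\le q\le p$. Use the $q-1$ lowest nonzero cosine frequencies, or the nontrivial members of a group of $q$ Hadamard characters. The supremum of any combination of these functions is at most twice its maximum modulus on a fixed set of at most $8q$ points. For cosines this is Bernstein's inequality with an equispaced grid on the circle. For characters, take coset representatives.

Choose $s$ of these basis vectors by an $(s,\lfloor(q-1)/s\rfloor)$-code. For each codeword, Spencer's theorem gives a signed sum with supremum norm at most $C\sqrt{s\ell/p}$. Multiply it by $1/(C\sqrt{ps\ell})$ and add $f^\circ$. The result is nonnegative, so it lies in $\mathcal F$.

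These signals have squared distances $\asymp1/(p\ell)$ and log-cardinality $\gtrsim s\ell$. By Lemma 4(a), $pR\gtrsim\min\{1/\ell,x\ell\}=x\ell$. ∎

## 5. Proof of Theorem 3

We describe $u$ through $O(\log N)$ "slices" of length $O(s)$, as in sparse Fourier algorithms [9]. Describing one slice directly costs $O(K\log N)$ bits. We show that either the first slice reduces the cost of each later slice to $O(K)$ bits, or much of the spectrum lies in a cheaply described set of size $O(s)$. All constants in this section are absolute.

### 5.1 Two lemmas

The first lemma is the source of the saving. Its proof uses fingerprints and containers, in the spirit of Kleitman and Winston [10].

**Lemma 6.** Let $q\ge2$ and $k>0$. Let $\Lambda$ be a real symmetric $q\times q$ matrix with operator norm at most $1$ and entries of modulus at most $\eta\le(2\log_2q)^{-2}$. Then there are at most $e^{O(k)}$ vectors $Y\in\mathbb Z^q$ such that
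$$\|Y\|_2^2\le k,\qquad |(\Lambda Y)_j|\ge1\ \text{ whenever }Y_j\ne0 .$$

*Proof.* Choose the integer $I$ with $\log_2q<2^I\le2\log_2q$. Write such a $Y$ as a sum of $\|Y\|_1\le k$ signed unit vectors, without cancellation. For $0\le i\le I$ and $t=2^{-i}$, form $Y^{(i)}$ by keeping each summand independently with probability $t$. Define
$$r^{(i)}_j=\sum_l\Lambda_{jl}^2|Y^{(i)}_l|,\qquad\Gamma_i=\big\{j:\ |(\Lambda Y^{(i)})_j|\ge t/2\ \text{ or }\ r_j^{(i)}\ge t^3/2\big\}.$$
Both $\|\Lambda Y^{(i)}\|_2^2$ and $\sum_jr_j^{(i)}$ are at most $k$. Hence $|\Gamma_i|\le6k8^i$.

Fix $j\in\operatorname{supp}Y$ and put $r=r_j^{(0)}$. Chebyshev's inequality gives $\mathbb P(j\notin\Gamma_i)\le4t$, as follows.

- If $r\le t^2$, use $(\Lambda Y^{(i)})_j$. Its mean has modulus at least $t$, and its variance is at most $tr\le t^3$.
- If $r>t^2$, use $r_j^{(i)}$. Its mean is $tr>t^3$, and its variance is at most $t\eta^2r$. The failure probability is at most $4\eta^2/t^3\le4t$, since $\eta\le t^2$.

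Let $X_i=\operatorname{supp}Y\setminus\Gamma_i$ and $Z_i=\|Y^{(i)}\|_1+|X_i|$. Then $\mathbb EZ_i\le5k2^{-i}$, so some outcome satisfies
$$2^IZ_I+\sum_{i<I}(3/2)^iZ_i\le25k .$$
For this outcome, encode the pairs $(Y^{(i)},X_i)$ in the order $i=I,\dots,0$. View each pair as an integer vector of $\ell_1$ norm $Z_i$.

The first pair has at most $(4q+1)^{25k2^{-I}}=e^{O(k)}$ possible values. Pair $i+1$ determines the set $\Gamma_{i+1}\cup X_{i+1}$, which contains $\operatorname{supp}Y$ and has at most $7k8^{i+1}$ elements. Pair $i$ is supported on this set and has norm at most $25k(2/3)^i$. So, given pair $i+1$, it has at most $\exp(O(k(i+1)(2/3)^i))$ possible values. The product of these counts is $e^{O(k)}$, and $Y^{(0)}=Y$. ∎

The second lemma is a standard weak regularity statement; compare [11].

**Lemma 7.** Let $J$ be an abelian group of order $M\ge2$, and let $0<\eta<1$. There is a family $\mathcal G$ of functions $\widehat J\to[0,1]$, containing $0$, with $\log|\mathcal G|\lesssim\eta^{-2}\log M$ and the following property. For every $\Theta\subset\widehat J$, some $g\in\mathcal G$ satisfies
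$$\Big|\frac1M\sum_\xi(1_\Theta-g)(\xi)\,\xi(j)\Big|\le\eta\qquad\text{for all }j\in J .$$

*Proof.* Start with $g=0$. If the inequality fails at $j$, one of the four functions $\psi(\xi)=\pm\operatorname{Re}\xi(j),\ \pm\operatorname{Im}\xi(j)$ has $\mathbb E_\xi(1_\Theta-g)\psi\ge\eta/2$. Replace $g$ by $g+\eta\psi/2$, clipped to $[0,1]$. This lowers $\mathbb E_\xi(1_\Theta-g)^2$ by at least $\eta^2/4$. So there are at most $4/\eta^2$ steps, each with at most $4M$ choices. ∎

### 5.2 Slices

Fix a small absolute constant $\delta>0$. Constants in expressions $O(\delta)$ do not depend on $\delta$; other constants may. Let $Q=8\lceil\delta^{-2}\rceil$, let $M$ be the least power of two at least $Q^2s/\delta^2$, and let
$$\eta=\min\{\delta^2/Q,\ (2\log_2(2M))^{-2}\}.$$
Then $M\asymp s$ and $\eta^{-1}\lesssim\log^2N$.

Define a group $J$ of order $M$ and a random map $\sigma:J\to G$ as follows.

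- If $G=\mathbb F_2^d$, let $J=\mathbb F_2^{\log_2M}$ and let $\sigma$ be a uniformly random linear map.
- If $G=\mathbb Z/N\mathbb Z$, let $J=\mathbb Z/M\mathbb Z$ and $\sigma(j)=\nu j$ for $0\le j<M$, where $\nu$ is a uniformly random odd residue modulo $N$.

There are $e^{O(\log^2N)}$ possible maps $\sigma$. For $\gamma\in\widehat G$ and $\xi\in\widehat J$, put
$$a(\gamma,\xi)=\frac1M\sum_{j\in J}\gamma(\sigma(j))\overline{\xi(j)} .$$
By Parseval's identity, $\sum_\xi|a(\gamma,\xi)|^2=1$. There are sets $B(\gamma)\subset\widehat J$, determined by $\sigma$, such that
$$|B(\gamma)|\le Q,\qquad\sum_{\xi\notin B(\gamma)}|a(\gamma,\xi)|^2\le\delta^2,\qquad\mathbb P\big(B(\gamma)\cap B(\gamma')\ne\emptyset\big)\le\frac QM\quad(\gamma\ne\gamma'). \tag{11}$$

For $\mathbb F_2^d$, take $B(\gamma)=\{\gamma\circ\sigma\}$.

For $\mathbb Z/N\mathbb Z$, identify characters with residues, and let $\|\cdot\|_{\mathbb T}$ be the distance to the nearest integer. Take
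$$B(\gamma)=\{\xi:\|\nu\gamma/N-\xi/M\|_{\mathbb T}\le Q/(8M)\}.$$
Since $|a(\gamma,\xi)|\le(2M\|\nu\gamma/N-\xi/M\|_{\mathbb T})^{-1}$, the tail sum is at most $8/Q$. Modulo one, $\nu(\gamma-\gamma')/N$ is uniform on the odd multiples of $2^{-r}$ for some $r\ge1$. It therefore lies within $t$ of an integer with probability at most $4t$. Taking $t=Q/(4M)$ proves (11).

Write $a^\circ(\gamma,\xi)=a(\gamma,\xi)1_{B(\gamma)}(\xi)$.

Now fix $u$ as in Theorem 3, with Fourier support $S$. Let $S_0$ be the set of $\gamma\in S$ such that $B(\gamma)$ meets no other $B(\gamma')$ with $\gamma'\in S$. Call $\sigma$ *good* if $\sum_{S\setminus S_0}|\hat u|^2\le\delta^2$. The expectation of this sum is at most $sQ/M\le\delta^2/2$, so $\sigma$ is good with probability at least $1/2$.

Fix a good $\sigma$. For $z\in G$, define the slice $v_z(j)=M^{-1/2}u(z+\sigma(j))$. On $J$, $\widehat J$ and $\widehat G$ we use counting measure. The unitary Fourier transform of $v_z$ is
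$$\hat v_z(\xi)=\sum_{\gamma\in S}\hat u(\gamma)\gamma(z)a(\gamma,\xi).$$
Define its main part by
$$y_z(\xi)=\sum_{\gamma\in S_0}\hat u(\gamma)\gamma(z)a^\circ(\gamma,\xi).$$
Orthogonality of characters gives $\mathbb E_z\|\hat v_z-y_z\|_2^2\le2\delta^2$. For each $\xi$, at most one term of $y_z(\xi)$ is nonzero. So $\omega(\xi)=|y_z(\xi)|$ **does not depend on $z$**. Moreover,
$$1-2\delta^2\le\|\omega\|_2^2\le1,\qquad|\operatorname{supp}\omega|\le Qs .$$

Identify $\mathbb C^J$ with $\mathbb R^{2M}$, and take $\ell_1$ norms in these real coordinates. Put $\tau=\delta^2/(8\sqrt{KM/s})$, so that $\tau^{-2}\asymp K$. Then $\mathbb E_z\|v_z\|_1\le\sqrt{2KM/s}\le\delta^2/(4\tau)$. Call $z$ *typical* if
$$\|\hat v_z-y_z\|_2\le3\delta\qquad\text{and}\qquad\|v_z\|_1\le\delta^2/\tau .$$
By Markov's inequality, at least half of all $z$ are typical.

For typical $z$, round the real coordinates of $v_z/\tau$ towards zero, obtaining $Y_z\in\mathbb Z^{2M}$. Since $\|v_z-\tau Y_z\|_2^2\le\tau\|v_z\|_1\le\delta^2$, we have
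$$\|Y_z\|_1\le\delta^2/\tau^2,\qquad\|\tau Y_z\|_2\le2,\qquad\|\tau\hat Y_z-y_z\|_2\le4\delta. \tag{12}$$

Choose one typical $z_0$. Obtain $\tilde\omega$ from $|\tau\hat Y_{z_0}|$ by keeping its $Qs$ largest entries, with a fixed rule for ties. As $\omega$ is $Qs$-sparse, $\|\tilde\omega-\omega\|_2\le8\delta$. By (12), $\tilde\omega$ belongs to a fixed set of size $e^{O(K\log N)}$.

Let $\Theta=\operatorname{supp}\tilde\omega$. Let $g_\sigma\in\mathcal G$ be given by Lemma 7, chosen as a fixed function of $\Theta$. Using $j=0$ in that lemma, we get
$$\sum_{\xi\in\Theta}\omega(\xi)^2\ge1-O(\delta),\qquad\sum_\xi g_\sigma(\xi)\le Qs+\eta M\le\frac{2\delta^2M}Q. \tag{13}$$

In each of the two cases below we construct $W^*\in\mathbb C^{\widehat G}$ with
$$\|W^*\|_2\le2,\qquad\operatorname{Re}\langle\hat u,W^*\rangle\ge1/10. \tag{14}$$
It will belong to a list of the required size that does not depend on $u$. Taking $\hat w=W^*/2$ then proves Theorem 3.

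### 5.3 Case 1: some good $\sigma$ has $\sum_\xi g_\sigma\omega^2\le1/2$

Fix this $\sigma$. Let $\Lambda$ be the operator on $\mathbb C^J$ with Fourier multiplier $1_\Theta-g_\sigma$. As a real symmetric $2M\times2M$ matrix, it has norm at most $1$ and entries of modulus at most $\eta$. It is determined by $\tilde\omega$. By (12) and (13), every typical $z$ satisfies
$$\tau^2\langle\Lambda Y_z,Y_z\rangle\ge\tfrac12-O(\delta).$$

*Compressing each slice.* Start with $Y=Y_z$. While some $j$ has $Y_j\ne0$ and $|(\Lambda Y)_j|<1$, move $Y_j$ one unit towards zero. Each step lowers $\langle\Lambda Y,Y\rangle$ by at most $3$, and there are at most $\delta^2/\tau^2$ steps. Call the result $Y'_z$. For atypical $z$, set $Y'_z=0$.

By Lemma 6 with $k=4/\tau^2$, every $Y_z'$ lies in a set of size $e^{O(K)}$ determined by $\tilde\omega$.

Put $w_z=\tau Y'_z$, so that $\|w_z\|_2\le2$. Each real coordinate of $w_z$ lies between zero and the corresponding coordinate of $v_z$. Hence, for typical $z$,
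$$\operatorname{Re}\langle v_z,w_z\rangle\ge\|w_z\|_2^2\ge\langle\Lambda w_z,w_z\rangle\ge\tfrac12-O(\delta).$$
Obtain $x_z$ from $\hat w_z$ by setting to zero the entries with $|\hat w_z(\xi)|>\tilde\omega(\xi)/\delta$. The contribution of those entries to $\langle y_z,\hat w_z\rangle$ has modulus at most
$$\delta\|w_z\|_2^2+\|w_z\|_2\|\omega-\tilde\omega\|_2=O(\delta).$$
Averaging over $z$ gives
$$\mathbb E_z\operatorname{Re}\langle y_z,x_z\rangle\ge\tfrac14-O(\delta). \tag{15}$$

*Combining the slices.* Define
$$W_z(\gamma)=\overline{\gamma(z)}\sum_\xi x_z(\xi)\overline{a^\circ(\gamma,\xi)},\qquad W=\mathbb E_zW_z,\qquad b(\gamma)=\|\tilde\omega1_{B(\gamma)}\|_2 .$$
The functions $(z,\xi)\mapsto\gamma(z)a^\circ(\gamma,\xi)$ are orthogonal and have norm at most $1$. Bessel's inequality therefore gives $\|W\|_2\le2$. Inequality (15) says that
$$\operatorname{Re}\sum_{\gamma\in S_0}\hat u(\gamma)\overline{W(\gamma)}\ge\tfrac14-O(\delta).$$
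We have $|W_z(\gamma)|\le b(\gamma)/\delta$. By Hoeffding's inequality and a union bound, there are $m=O(\log N)$ points $z_i$ such that $\widetilde W=m^{-1}\sum_iW_{z_i}$ satisfies $|\widetilde W-W|\le\delta b$ everywhere on $\widehat G$.

Let $W^*=\widetilde W\,(1-\delta b/|\widetilde W|)_+$, with value $0$ where $\widetilde W=0$. Then $|W^*|\le|W|$ and $|W^*-W|\le2\delta b$. The sets $B(\gamma)$ with $\gamma\in S_0$ are disjoint, so $\sum_{S_0}b^2\le\|\tilde\omega\|_2^2\le4$. Since also $\|\hat u1_{S\setminus S_0}\|_2\le\delta$, we obtain $\operatorname{Re}\langle\hat u,W^*\rangle\ge\frac14-O(\delta)$. This gives (14).

The vector $W^*$ is determined by $\sigma$, $\tilde\omega$ and the $m$ pairs $(z_i,Y'_{z_i})$. The logarithm of the number of possibilities is $O(K\log N+\log^2N)$.

### 5.4 Case 2: every good $\sigma$ has $\sum_\xi g_\sigma\omega^2>1/2$

Set $g_\sigma=0$ when $\sigma$ is not good, and define
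$$\psi_\sigma(\gamma)=\sum_\xi g_\sigma(\xi)|a^\circ(\gamma,\xi)|^2\in[0,1],\qquad\Psi=\mathbb E_\sigma\psi_\sigma .$$
The case assumption gives $\sum_\gamma|\hat u|^2\Psi\ge1/4$. So the set $\{\Psi\ge1/8\}$ carries at least $1/8$ of the mass of $|\hat u|^2$.

By Hoeffding's inequality, an average $\widetilde\Psi$ of $O(\log N)$ functions $\psi_{\sigma_i}$ is within $1/32$ of $\Psi$ everywhere. Fix such an average and let $\Omega=\{\widetilde\Psi\ge3/32\}$. Then
$$\{\Psi\ge1/8\}\subset\Omega\subset\{\Psi\ge1/16\}.$$
The set $\Omega$ is determined by the pairs $(\sigma_i,g_{\sigma_i})$. The logarithm of the number of possibilities is
$$O\big(\log N\,(\log^2N+\eta^{-2}\log M)\big)=O(\log^6N).$$

To bound $|\Omega|$, put $n_\sigma(\xi)=\sum_{\gamma\in\Omega}|a^\circ(\gamma,\xi)|^2$. Expanding the square and using (11),
$$\mathbb E_\sigma\|n_\sigma\|_2^2\le|\Omega|+Q|\Omega|^2/M .$$
By Cauchy–Schwarz and (13),
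$$\Big(\frac{|\Omega|}{16}\Big)^2\le\big(\mathbb E_\sigma\langle g_\sigma,n_\sigma\rangle\big)^2\le\frac{2\delta^2M}Q\Big(|\Omega|+\frac{Q|\Omega|^2}M\Big)\le M|\Omega|+2\delta^2|\Omega|^2 .$$
For small $\delta$ this gives $|\Omega|\le512M\lesssim s$.

Since $\|u\|_1\le\sqrt{K/s}$, the vector $\hat u1_\Omega$ lies in the convex hull of the $4N$ vectors
$$\gamma\mapsto\sqrt{2K/s}\;\zeta\,\overline{\gamma(z)}\,1_\Omega(\gamma),\qquad z\in G,\quad\zeta\in\{\pm1,\pm i\}.$$
Each has squared norm $O(K)$. Sampling from the convex combination shows that some average $W^*$ of $O(K)$ of them is within $1/100$ of $\hat u1_\Omega$. This gives (14). Given $\Omega$, there are $e^{O(K\log N)}$ choices of $W^*$. Theorem 3 is proved. ∎

## 6. Proof of the upper bound (3)

All entries of $D$ have modulus at most $\sqrt{2/p}$, and hence so do all coefficients of $f$. The estimator $f^\circ$ therefore has risk at most $2s/p$. The term $sL/T$ comes from Lemma 5.

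**The third term.** We may assume $T\ge p/s$, since otherwise the first term suffices. We may also assume $\rho^2\le8s/p$, since otherwise $H(\rho)=0$.

By Hoeffding's inequality, every $f\in\mathcal F$ has an empirical distribution on $m=O(s\log p/(p\rho^2))$ points whose coefficients are all within $\rho/(3\sqrt s)$ of those of $f$. Two signals differ in at most $2s$ coefficients. If they share the same empirical distribution, their squared distance is therefore at most $8\rho^2/9$. Thus
$$H(\rho)\le m\log p\lesssim\frac{s\log^2p}{p\rho^2}.$$
Lemma 4(b) gives $R\lesssim\sqrt{s/(pT)}\,\log p$.

**The second term.** Associate to $f$ the function $F=pf$ on a group $G$. For the Hadamard basis take $G=\mathbb F_2^d$. For the cosine basis take $G=\mathbb Z/2p\mathbb Z$ and extend by $F(2p-1-j)=F(j)$. Each cosine vector then becomes a combination of two characters. In both cases
$$\|F\|_{L^1}=1,\qquad\|F-F'\|_{L^2}^2=p\|f-f'\|_2^2,$$
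and $F-F'$ has at most $4s$ nonzero Fourier coefficients.

Let $P$ be the image of a set attaining $H(\rho)$, and put $r=\sqrt p\,\rho$. Apply Theorem 3 to the normalised differences of points of $P$, with sparsity $\min\{4s,|G|\}$ and $K=\max\{1,16s/r^2\}$. We obtain a set $\mathcal W$ for which the seminorm
$$\|F\|_{\mathcal W}=\max_{w\in\mathcal W}|\operatorname{Re}\langle F,w\rangle|$$
separates distinct points of $P$ by at least $r/20$.

We finish with the Gaussian argument behind the dual Sudakov inequality [12]. Translate $P$ so that it contains $0$; it then lies in the $L^2$ ball of radius $4r$. Let $V=\{F:\|F\|_{\mathcal W}<r/40\}$. Let $\pi$ be the centred isotropic Gaussian measure on real $L^2(G)$ with variance
$$\varsigma^2=\frac{r^2}{3200\log(4|\mathcal W|)}$$
in each direction. A union bound gives $\pi(V)\ge1/2$.

The sets $F+V$ with $F\in P$ are disjoint. Since $V$ is symmetric, Jensen's inequality gives $\pi(F+V)\ge e^{-\|F\|_2^2/(2\varsigma^2)}\pi(V)$. Hence $|P|\le2e^{8r^2/\varsigma^2}$, and so
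$$H(\rho)\lesssim\log(4|\mathcal W|)\lesssim\frac{s\log p}{p\rho^2}+\log^6p .$$
Apply Lemma 4(b) with $\varepsilon^2=C\big(\sqrt{s\log p/(pT)}+\log^6p/T\big)$. This proves (3) and completes the proof of Theorem 2. ∎

**Remark.** The middle formula of Theorem 2 cannot hold all the way down to $T=(p/s)\log(es)$. Take the Hadamard basis with $d$ even and $s=\sqrt p$. There are at least $2^{d^2/4}$ subspaces of $\mathbb F_2^d$ of dimension $d/2$. Their uniform distributions lie in $\mathcal F$ and have squared distances in $[s/p,2s/p]$. By Lemma 4(a), $R\asymp s/p$ at $T=(p/s)\log^2p$. This exceeds the middle formula by a factor of order $\sqrt{\log p}$.
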